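\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bl}{\boldsymbol{\ell}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bphi}{\boldsymbol{\varphi}}
\newcommand{\bpsi}{\boldsymbol{\psi}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\dist}{dist}
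\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\clos}{clos}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[A short proof of operator error estimates for parabolic systems]
{Homogenization of the first initial boundary-value problem for parabolic systems:
a short proof of the operator error estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $B_{D,\eps}$ be a selfadjoint strongly elliptic system with $\eps$-periodic measurable
coefficients and unbounded lower order terms, subject to the Dirichlet condition in a bounded
$C^{1,1}$ domain. Meshkova and Suslina approximated the solution operator of the corresponding
parabolic problem in the $(L_2\to L_2)$-norm and, with a corrector, in the $(L_2\to H^1)$-norm.
We give a short self-contained proof of both theorems in their original generality.
The proof rests on one inequality between the original and the effective forms, which contains
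neither time nor a spectral parameter. The boundary is handled by translating functions into the
domain by a period. This gives the $L_2$-estimate first, and the $H^1$-estimate is then deduced
from it at each fixed time.
\end{abstract}

\maketitle

\section*{Introduction}

This paper is about error estimates in the operator norm in periodic homogenization.
Its purpose is to simplify the proof of the main results of Yu.~M.~Meshkova and
T.~A.~Suslina \cite{MSu18}.

\subsection{Statement of the problem}
Fix a lattice $\Gamma\subset\Rd$ and a bounded $C^{1,1}$ domain $\cO\subset\Rd$.
If $\Phi$ is $\Gamma$-periodic, then $\overline{\Phi}$ is its mean value and
$\Phi^\eps(\bx):=\Phi(\bx/\eps)$. The operator $B_{D,\eps}$ is the Dirichlet realization in
$L_2(\cO;\mathbb{C}^n)$ of
\begin{equation}\label{0.B}
B_\eps=b(\bD)^*g^\eps b(\bD)+\sum_{j=1}^d\bigl(a_j^\eps D_j+D_j(a_j^\eps)^*\bigr)
+Q^\eps+\lambda Q_0^\eps .
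\end{equation}
The hypotheses are those of \cite{MSu18} and are listed in Subsection~\ref{ss.operator}.
No smoothness of the coefficients is required, and $a_j$, $Q$ may be unbounded.
Given $\bphi\in L_2(\cO;\mathbb{C}^n)$, we compare the solutions of
\begin{align}
Q_0^\eps\,\partial_t\bu_\eps&=-B_{D,\eps}\bu_\eps, & Q_0^\eps\,\bu_\eps|_{t=0}&=\bphi,
\label{0.problem}\\
\overline{Q_0}\,\partial_t\bu_0&=-B_D^0\bu_0, & \overline{Q_0}\,\bu_0|_{t=0}&=\bphi,
\label{0.effective}
\end{align}
where $B_D^0$ is the effective operator.

\subsection{Main results}
We prove the two main theorems of \cite{MSu18}:
\begin{align}
\|\bu_\eps(t)-\bu_0(t)\|_{L_2(\cO)}
&\le C\eps(t+\eps^2)^{-1/2}e^{-c_\flat t/2}\|\bphi\|_{L_2(\cO)},\quad t\ge0,\label{0.L2}\\
\|\bu_\eps(t)-\bv_\eps(t)\|_{H^1(\cO)}
&\le C(\eps^{1/2}t^{-3/4}+\eps t^{-1})e^{-c_\flat t/2}\|\bphi\|_{L_2(\cO)},\quad t>0.\label{0.H1}
\end{align}
The first order approximation $\bv_\eps$ and the exponent $c_\flat$ are the same as in
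\cite{MSu18}, and $C$ depends on the same data. All $\eps\in(0,1]$ are admitted.
We also obtain the accompanying estimate for the flux and the estimates of order $\eps$ in a
strictly interior subdomain. The remaining material of \cite{MSu18} (correctors without smoothing,
special cases, nonhomogeneous equations, examples) is not revisited.

\subsection{Operator error estimates. Survey}
Estimates of this kind in $\Rd$ originate in the spectral approach of M.~Sh.~Birman and
T.~A.~Suslina \cite{BSu}; lower order terms were included in \cite{Su10}.
V.~V.~Zhikov and S.~E.~Pastukhova \cite{ZhPas} obtained such estimates from a first order
approximation regularized by the Steklov average. In a bounded domain, the sharp order $\eps$ in
$L_2$ was reached by G.~Griso \cite{Gr} for scalar equations, and by C.~E.~Kenig, F.~Lin, and
Z.~Shen \cite{KeLiS} and T.~A.~Suslina \cite{Su13} for systems.
For measurable coefficients, the usual route is to prove an $H^1$-approximation of order
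$\eps^{1/2}$, and then to apply it to both the given and the adjoint problem.
This duality scheme was adapted to parabolic equations in space-time norms by J.~Geng and Z.~Shen
\cite{GeSh}. Very general elliptic results, for a fixed spectral parameter, are due to
N.~N.~Senik \cite{Se1,Se2}.

Bounds for the operator exponential can be obtained by integrating resolvent bounds over a contour,
provided that the dependence on the spectral parameter $\zeta$ is known. For operators without lower
order terms this was done in \cite{Su15,MSu16}; see also \cite{M} for the whole space, and the
papers of W.~Wang \cite{W1,W2} for resolvents and Green's functions.
The proof of \eqref{0.L2} and \eqref{0.H1} in \cite{MSu18} has this form, and most of the work lies
in the resolvent bounds quoted from \cite{MSu17}. These are obtained in several stages.
The Floquet--Bloch results of \cite{Su10} yield two-parametric estimates in $\Rd$ \cite{MSu15}.
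A boundary layer term depending on $\zeta$ is then estimated, which gives the $H^1$-approximation
in $\cO$. Duality gives the $L_2$-approximation. Finally, resolvent identities cover
small $|\zeta|$.

\subsection{Method}
We replace these stages by the inequality
\begin{equation}\label{0.key}
|(\bu,B_{D,\eps}\bv)-(B_D^0\bu,\bv)|
\le C\eps\bigl(\|B_D^0\bu\|_{L_2}\|\bv\|_{H^1}+\|\bu\|_{H^1}\|B_{D,\eps}\bv\|_{L_2}\bigr)
\end{equation}
for $\bu\in\Dom B_D^0$ and $\bv\in\Dom B_{D,\eps}$. Substituting resolvents into \eqref{0.key}
and integrating over the contour used in \cite{MSu16,MSu18}, we get \eqref{0.L2}.
The parameter $\zeta$ enters only through the spectral theorem.
Three observations keep the argument short.

First, the duality scheme needs the $H^1$-approximation in order to show that $\bv$ has little
energy near $\partial\cO$. This can be seen without any homogenization. A translation $\tau$ by a
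period preserves the Hermitian form $\fb_\eps$ of $B_\eps$, so that
$\fb_\eps[\bz-\tau\bz,\bz-\tau\bz]=2\re\fb_\eps[\bz,\bz-\tau\bz]$.
If $\bz$ is a localized piece of $\bv$ and the translation is directed into $\cO$, then the
right-hand side is $O(\eps)$, while $\tau\bz$ vanishes near the boundary.

Second, once \eqref{0.L2} is known, \eqref{0.H1} follows from a single energy inequality at the
given time. No $H^1$-approximation of the resolvent is needed.

Third, one property of the Steklov average treats the principal part, the unbounded lower order
terms, and the weight $Q_0$ together. Neither Floquet--Bloch theory nor flux correctors are used.

The tools have earlier sources. Differences over a period were used by Kenig and Shen
\cite{KeS1,KeS2} to prove large-scale Rellich estimates, and in \cite{KeLiS} the resulting boundary
estimates were applied to convergence rates for H\"older continuous coefficients. Conversely, Shen
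\cite{Sh} derived large-scale Rellich estimates from convergence rates. Translation along an
interior cone is G.~Savar\'e's version \cite{Sa} of L.~Nirenberg's method.
Lemma~\ref{L.shift} combines these two ideas. The Steklov average comes from \cite{ZhPas}, and its
action on periodic factors with zero mean is known; cf.\ \cite{Pas,Se1}. Cutting off the corrector
near the boundary is classical. Our contribution is the direct proof of \eqref{0.key} and the
deduction of both theorems from it.

We quote no result from homogenization theory. Apart from basic facts about Sobolev spaces and
selfadjoint operators, we use only the $H^2$-regularity theorem for systems with constant
coefficients, stated in Subsection~\ref{ss.effective}.

\subsection{Plan of the paper}
In \S\ref{S1} we define the operators and compute the discrepancy of the first order approximation.
Inequality \eqref{0.key} is proved in \S\ref{S2}, and the parabolic estimates in \S\ref{S3}.

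\subsection{Notation}
Throughout, $0<\eps\le1$, $D_j=-i\partial/\partial x_j$ for $j=1,\dots,d$,
$\bD=(D_1,\dots,D_d)$, and $D_0:=I$. A star denotes the adjoint or the complex conjugate.
The target space $\mathbb{C}^n$ is usually omitted. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the
inner product and the norm in $L_2$, and $\|\cdot\|_1$, $\|\cdot\|_2$ for the norms in $H^1$, $H^2$.
They are taken over $\Rd$ or $\cO$, according to where the function is given.
Functions in $H^1_0(\cO)$ are extended by zero when necessary; for them, $\|\cdot\|_2$ always refers
to $\cO$. The letter $C$ stands for constants that depend only on the problem data \eqref{data}.

\section{The operator $B_{D,\eps}$ and the effective operator}\label{S1}

\subsection{The operator $B_{D,\eps}$}\label{ss.operator}
Let $\Omega$ be the cell of $\Gamma$, taken as an open parallelepiped centered at the origin.
Put $r_1:=\frac12\diam\Omega$ and $\square_\by:=\by+\eps\Omega$ for $\by\in\Rd$.
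Let $b(\bD)=\sum_{j=1}^d b_jD_j$, where $b_j$ are constant $(m\times n)$-matrices such that
\[
\alpha_0\mathbf{1}_n\le b(\mathbf{e})^*b(\mathbf{e})\le\alpha_1\mathbf{1}_n
\quad\text{for }\mathbf{e}\in\Rd,\ |\mathbf{e}|=1;\qquad\alpha_0>0.
\]
The $(m\times m)$-matrix $g$ and the $(n\times n)$-matrices $a_j$, $Q$, $Q_0$ are $\Gamma$-periodic
and have complex entries. The matrices $g$, $Q$, $Q_0$ are Hermitian; $g$ and $Q_0$ are positive and
bounded, with bounded inverses. Finally, $a_j\in L_\rho(\Omega)$ and $Q\in L_s(\Omega)$, where
$\rho=2$, $s=1$ if $d=1$, and $\rho>d$, $s>d/2$ if $d\ge2$.

For $j,k=1,\dots,d$ we set
\[
G_{jk}:=b_j^*gb_k,\qquad G_{0k}:=a_k,\qquad G_{j0}:=a_j^*,\qquad G_{00}:=Q+\lambda Q_0 .
\]
Then \eqref{0.B} corresponds to the Hermitian form
\[
\fb_\eps[\bu,\bv]:=\sum_{j,k=0}^d(G_{jk}^\eps D_k\bu,D_j\bv),\qquad\bu,\bv\in H^1(\Rd).
\]
If one argument lies in $H^1_0(\cO)$, the other needs to be given only in $\cO$.

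All the unbounded coefficients are controlled by the function
$\omega:=1+\sum_j|a_j|+|Q|^{1/2}$:
\begin{equation}\label{G}
|G_{jk}|\le C,\qquad|G_{0k}|,\ |G_{j0}|\le\omega,\qquad|G_{00}|\le C\omega^2\qquad(j,k\ge1).
\end{equation}
We have $\omega\in L_p(\Omega)$ with $p=\min\{\rho,2s\}$, and $H^1(\Omega)$ is compactly embedded in
$L_q(\Omega)$ for $1/q=1/2-1/p$. H\"older's inequality and scaling give
\begin{equation}\label{omega}
\|\omega^\eps\bv\|_{L_2(\square_\by)}
\le C\bigl(\|\bv\|_{L_2(\square_\by)}+\eps\|\bD\bv\|_{L_2(\square_\by)}\bigr),\qquad\by\in\Rd .
\end{equation}
Summing the squares over $\by\in\eps\Gamma$ and using \eqref{G}, we obtain
\begin{equation}\label{bounded}
\|\omega^\eps\bv\|\le C\|\bv\|_1,\qquad|\fb_\eps[\bu,\bv]|\le C\|\bu\|_1\|\bv\|_1 .
\end{equation}
Since the embedding is compact, the constant in front of the gradient in \eqref{omega} can be made
arbitrarily small at the expense of the other one. Also, $\|b(\bD)\bu\|^2\ge\alpha_0\|\bD\bu\|^2$ by
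the Fourier transform. Hence, for large $\lambda$ and all $\eps\in(0,1]$,
\begin{equation}\label{coercive}
\fb_\eps[\bu,\bu]\ge c_*\|\bD\bu\|^2,\quad\bu\in H^1_0(\cO);\qquad
c_*:=\tfrac14\alpha_0\|g^{-1}\|_{L_\infty}^{-1}.
\end{equation}
We fix any $\lambda$ for which \eqref{coercive} holds. The \emph{problem data} are
\begin{equation}\label{data}
d,\ m,\ n,\ \rho,\ s,\ \alpha_0,\ \alpha_1,\ \|g^{\pm1}\|_{L_\infty},\
\|a_j\|_{L_\rho(\Omega)},\ \|Q\|_{L_s(\Omega)},\ \|Q_0^{\pm1}\|_{L_\infty},\ \lambda,\ \Gamma,\ \cO .
\end{equation}
The value of $\lambda$ chosen in \cite{MSu18} satisfies \eqref{coercive} and is controlled by the
other data.

By \eqref{bounded}, \eqref{coercive}, and the Friedrichs inequality
$\|\bu\|\le(\diam\cO)\|\bD\bu\|$, the quantity $\fb_\eps[\bu,\bu]$ is equivalent to $\|\bu\|_1^2$
on $H^1_0(\cO)$, uniformly in $\eps$. The restriction of $\fb_\eps$ to $H^1_0(\cO)$ defines the
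selfadjoint operator $B_{D,\eps}$ in $L_2(\cO)$.

\subsection{The cell problems}
Let $\Lambda$ and $\widetilde\Lambda$ be the periodic weak solutions with zero mean, of sizes
$n\times m$ and $n\times n$, of the equations
\begin{equation}\label{cell}
b(\bD)^*g\bigl(b(\bD)\Lambda+\mathbf{1}_m\bigr)=0,\qquad
b(\bD)^*g\,b(\bD)\widetilde\Lambda+\sum_{j=1}^dD_ja_j^*=0 .
\end{equation}
They exist by the Lax--Milgram lemma, and their $H^1(\Omega)$-norms are at most $C$. Put
\[
\widetilde g:=g(b(\bD)\Lambda+\mathbf{1}_m),\quad g^0:=\overline{\widetilde g},\quad
V:=\overline{(b(\bD)\Lambda)^*g\,b(\bD)\widetilde\Lambda},\quad
W:=\overline{(b(\bD)\widetilde\Lambda)^*g\,b(\bD)\widetilde\Lambda}.
\]
The effective differential expression of \cite{MSu18} is
\[
B^0=b(\bD)^*g^0b(\bD)-b(\bD)^*V-V^*b(\bD)+\sum_{j=1}^d\overline{(a_j+a_j^*)}D_j
-W+\overline Q+\lambda\overline{Q_0}.
\]
Testing the first equation in \eqref{cell} with $\Lambda$ gives
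$g^0=\overline{(b(\bD)\Lambda+\mathbf{1}_m)^*g(b(\bD)\Lambda+\mathbf{1}_m)}
\ge\|g^{-1}\|_{L_\infty}^{-1}\mathbf{1}_m$.
Thus $B^0$ is formally selfadjoint and strongly elliptic.

To treat all the terms alike, we put $N_0:=\widetilde\Lambda$, $N_k:=\Lambda b_k$ for $k\ge1$, and
\[
F_{jk}:=G_{jk}+\sum_{l=1}^dG_{jl}D_lN_k,\qquad j,k=0,\dots,d .
\]
By \eqref{cell}, \eqref{G}, and \eqref{omega} with $\eps=1$,
\begin{equation}\label{F}
\sum_{j=1}^dD_jF_{jk}=0,\qquad
\|\bD N_k\|_{L_2(\Omega)}+\|\omega N_k\|_{L_2(\Omega)}+\|\omega^{-1}F_{jk}\|_{L_2(\Omega)}\le C .
\end{equation}
Test the first equation in \eqref{cell} with $\widetilde\Lambda$, and the second one with $\Lambda$
and with $\widetilde\Lambda$. After taking adjoints, we get
\[
\overline{g\,b(\bD)\widetilde\Lambda}=-V,\qquad
\sum_{l=1}^d\overline{a_lD_l\Lambda}=-V^*,\qquad
\sum_{l=1}^d\overline{a_lD_l\widetilde\Lambda}=-W .
\]
Therefore, for $j,k\ge1$,
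\[
\overline{F_{jk}}=b_j^*g^0b_k,\quad\overline{F_{j0}}=\overline{a_j^*}-b_j^*V,\quad
\overline{F_{0k}}=\overline{a_k}-V^*b_k,\quad
\overline{F_{00}}=\overline Q+\lambda\overline{Q_0}-W .
\]
In other words, the form of $B^0$ is
\[
\fb^0[\bu,\bv]:=\sum_{j,k=0}^d(\overline{F_{jk}}D_k\bu,D_j\bv).
\]

\subsection{The Steklov smoothing}
For $\bh\in L_2(\Rd)$, let $(S_\eps\bh)(\bx)$ be the mean value of $\bh$ over $\square_\bx$.
The operator $S_\eps$ commutes with derivatives. It is selfadjoint, since $\by\in\square_\bx$ if and
only if $\bx\in\square_\by$. Averaging the inequality
\begin{equation}\label{translation}
\|\bh(\cdot-\by)-\bh\|\le|\by|\,\|\bD\bh\|,\qquad\bh\in H^1(\Rd),
\end{equation}
over $\by\in\eps\Omega$, we find that
\begin{equation}\label{S-I}
\|S_\eps\bh-\bh\|\le r_1\eps\|\bD\bh\| .
\end{equation}

\begin{lemma}\label{L.Steklov}
Let $\Phi$ be a $\Gamma$-periodic matrix-valued function, and let $\bh\in L_2(\Rd)$.

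\noindent$1^\circ$. If $\Phi\in L_2(\Omega)$, then for every open set $E\subset\Rd$
\[
\|\Phi^\eps S_\eps\bh\|_{L_2(E)}\le|\Omega|^{-1/2}\|\Phi\|_{L_2(\Omega)}\|\bh\|_{L_2(E+\eps\Omega)}.
\]

\noindent$2^\circ$. If $\omega^{-1}\Phi\in L_2(\Omega)$ and $\overline\Phi=0$, then for every
$\bv\in H^1(\Rd)$
\[
|(\Phi^\eps S_\eps\bh,\bv)|\le C\eps\|\omega^{-1}\Phi\|_{L_2(\Omega)}\|\bh\|\,\|\bD\bv\| .
\]
\end{lemma}

\begin{proof}
By the Cauchy inequality and Fubini's theorem,
\[
\int_E|\Phi^\eps S_\eps\bh|^2\,d\bx
\le\int_{E+\eps\Omega}|\bh(\by)|^2
\Bigl(\frac1{|\eps\Omega|}\int_{\square_\by}|\Phi^\eps(\bx)|^2\,d\bx\Bigr)d\by .
\]
The expression in parentheses equals $\overline{|\Phi|^2}$, which proves $1^\circ$.

In $2^\circ$, the function $|\Phi^\eps|\,(S_\eps|\bh|)\,|\bv|$ is integrable by $1^\circ$ and
\eqref{bounded}. Hence $(\Phi^\eps S_\eps\bh,\bv)=(\bh,\bw)$, where $\bw(\by)$ is the mean value of
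$(\Phi^\eps)^*\bv$ over $\square_\by$. As $\overline\Phi=0$, this mean value does not change if we
subtract the constant $(S_\eps\bv)(\by)$ from $\bv$. By the Cauchy inequality, \eqref{omega}, and
the Poincar\'e inequality in $\square_\by$,
\[
|\bw(\by)|^2
\le\frac{\overline{|\omega^{-1}\Phi|^2}}{|\eps\Omega|}
\bigl\|\omega^\eps\bigl(\bv-(S_\eps\bv)(\by)\bigr)\bigr\|^2_{L_2(\square_\by)}
\le C\eps^2\,\frac{\overline{|\omega^{-1}\Phi|^2}}{|\eps\Omega|}\|\bD\bv\|^2_{L_2(\square_\by)}.
\]
It remains to integrate over $\by\in\Rd$.
\end{proof}

\subsection{The first order approximation in $\Rd$}
Define
\[
K_\eps\bu:=\Lambda^\eps S_\eps b(\bD)\bu+\widetilde\Lambda^\eps S_\eps\bu
=\sum_{k=0}^dN_k^\eps S_\eps D_k\bu .
\]
Lemma~\ref{L.Steklov}($1^\circ$) and \eqref{F} show that
\begin{equation}\label{K}
\|K_\eps\bu\|\le\|\omega^\eps K_\eps\bu\|\le C\|\bu\|_1,\qquad\bu\in H^1(\Rd).
\end{equation}
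For $\bu\in C_0^\infty(\Rd)$ the product rule gives
\begin{equation}\label{DK}
D_l(\eps K_\eps\bu)=\sum_{k=0}^d(D_lN_k)^\eps S_\eps D_k\bu+\eps K_\eps D_l\bu,\qquad l=1,\dots,d .
\end{equation}
By the same lemma, $\|\eps K_\eps\bu\|_1\le C\|\bu\|_2$. This bound and \eqref{DK} extend by
continuity to $\bu\in H^2(\Rd)$.

\begin{proposition}\label{P.discrepancy}
For $\bu\in H^2(\Rd)$ and $\bv\in H^1(\Rd)$,
\[
\bigl|\fb_\eps[\bu+\eps K_\eps\bu,\bv]-\fb^0[\bu,\bv]\bigr|\le C\eps\|\bu\|_2\|\bv\|_1 .
\]
\end{proposition}

\begin{proof}
We may assume that $\bu,\bv\in C_0^\infty(\Rd)$. Put $\Phi_{jk}:=F_{jk}-\overline{F_{jk}}$.
By \eqref{DK} and the definition of $F_{jk}$,
\[
\fb_\eps[S_\eps\bu+\eps K_\eps\bu,\bv]-\fb^0[S_\eps\bu,\bv]
=\sum_{j,k=0}^d(\Phi_{jk}^\eps S_\eps D_k\bu,D_j\bv)
+\eps\sum_{j,l=0}^d(G_{jl}^\eps K_\eps D_l\bu,D_j\bv).
\]
Since $\sum_{j\ge1}D_j\Phi_{jk}=0$, integration by parts turns the first sum into
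$\sum_{j,k=0}^d(\Phi_{jk}^\eps S_\eps D_jD_k\bu,\bv)$.
By Lemma~\ref{L.Steklov}($2^\circ$) and \eqref{F}, its modulus is at most $C\eps\|\bu\|_2\|\bv\|_1$.
By \eqref{G}, \eqref{bounded}, and \eqref{K}, the second term is bounded by
\[
C\eps\sum_{l=0}^d\|\omega^\eps K_\eps D_l\bu\|\bigl(\|\bD\bv\|+\|\omega^\eps\bv\|\bigr)
\le C\eps\|\bu\|_2\|\bv\|_1 .
\]
Finally, $\|S_\eps\bu-\bu\|_1\le C\eps\|\bu\|_2$ by \eqref{S-I}, and both forms are bounded in $H^1$.
So we may replace $S_\eps\bu$ by $\bu$ on the left.
\end{proof}

\subsection{The effective operator}\label{ss.effective}
The lower bound \eqref{coercive} passes to $\fb^0$. Indeed, let $\bu\in C_0^\infty(\cO)$.
For small $\eps$ the functions $\bw_\eps=\bu+\eps K_\eps\bu$ lie in $H^1_0(\cO)$.
They are bounded in $H^1$ and tend to $\bu$ in $L_2$, hence also weakly in $H^1$.
By Proposition~\ref{P.discrepancy},
$\fb_\eps[\bw_\eps,\bw_\eps]=\fb^0[\bu,\bw_\eps]+O(\eps)\to\fb^0[\bu,\bu]$.
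Weak lower semicontinuity of the norm and density now give
\begin{equation}\label{coercive0}
\fb^0[\bu,\bu]\ge c_*\|\bD\bu\|^2,\qquad\bu\in H^1_0(\cO).
\end{equation}
The effective operator $B_D^0$ is the selfadjoint operator defined by $\fb^0$ on $H^1_0(\cO)$.

We use the following classical theorem (see \cite[Chapter~4]{McL}).
\emph{Let $L$ be a strongly elliptic second order system with constant coefficients, and let $\cO$
be a bounded $C^{1,1}$ domain. If $\bu\in H^1_0(\cO)$ and $L\bu\in L_2(\cO)$, then $\bu\in H^2(\cO)$
and $\|\bu\|_2\le c(\|L\bu\|+\|\bu\|_1)$. The constant $c$ depends only on the dimensions, the
domain, the ellipticity constant, and a bound for the coefficients.}
Together with \eqref{coercive0}, it yields
\begin{equation}\label{H2}
\Dom B_D^0=H^2(\cO)\cap H^1_0(\cO),\qquad\|\bu\|_2\le C\|B_D^0\bu\| .
\end{equation}

\section{Estimates near the boundary. Comparison of the forms}\label{S2}

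For $r>0$ we put $(\partial\cO)_r:=\{\bx\in\Rd:\dist(\bx,\partial\cO)<r\}$.

\subsection{Translation by a period}
A function in the domain of $B_{D,\eps}$ can be moved away from the boundary at a small cost in
energy.

\begin{lemma}\label{L.shift}
For every $\bv\in\Dom B_{D,\eps}$ there is a function $\bv^\circ\in H^1_0(\cO)$ that vanishes in
$(\partial\cO)_{2\eps}$ and satisfies
\[
\|\bv-\bv^\circ\|_1\le C\|\bv\|_1,\qquad
\|\bv-\bv^\circ\|_1^2\le C\eps\|\bv\|_1\|B_{D,\eps}\bv\| .
\]
\end{lemma}

\begin{proof}
Every point of $\clos\cO$ has a neighborhood $U$ and a vector $\bl\in\Gamma$ such that, for all
sufficiently small $\eps$,
\begin{equation}\label{cone}
\bx\in U\cap\clos\cO,\quad|\by-\bl|<2\quad\Longrightarrow\quad\bx+\eps\by\in\cO .
\end{equation}
At an interior point, take $\bl=0$. Near a boundary point, $\cO$ is given in suitable Cartesian
coordinates by $x_d>\phi(\bx')$, where $\phi$ has a Lipschitz constant $M$. The cone
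$\{y_d>M|\by'|\}$ contains arbitrarily large balls. Hence it contains a ball of radius $2$ centered
at some $\bl\in\Gamma$, and \eqref{cone} follows.

Choose a finite cover of $\clos\cO$ by such neighborhoods $U_\nu$, with vectors $\bl_\nu$, and let
$\eps_*>0$ be such that \eqref{cone} holds for all of them when $\eps\le\eps_*$.
Choose real functions $\eta_\nu\in C_0^\infty(U_\nu)$ with $\sum\eta_\nu=1$ on $\clos\cO$.
These objects depend only on $\cO$ and $\Gamma$. By \eqref{coercive},
\begin{equation}\label{v1}
\|\bv\|_1\le C\|B_{D,\eps}\bv\|,
\end{equation}
so for $\eps>\eps_*$ we can take $\bv^\circ=0$. For $\eps\le\eps_*$ we put
\[
\bv^\circ:=\sum_\nu\tau_\nu(\eta_\nu\bv),\qquad(\tau_\nu\bh)(\bx):=\bh(\bx-\eps\bl_\nu).
\]
By \eqref{cone}, each summand lies in $H^1_0(\cO)$ and vanishes in $(\partial\cO)_{2\eps}$.
The first inequality of the lemma is clear.

The difference $\bv-\bv^\circ$ is the sum of the functions $(I-\tau_\nu)(\eta_\nu\bv)$, and we
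estimate each of them. Omit the index $\nu$ and write $\bz=\eta\bv$,
$\bw=\bz-\tau\bz\in H^1_0(\cO)$. By \eqref{translation},
\begin{equation}\label{w}
\|\bw\|\le C\eps\|\bv\|_1 .
\end{equation}
The operator $\tau$ is unitary in $L_2(\Rd)$ and commutes with all $D_j$ and $G_{jk}^\eps$.
Thus $\fb_\eps[\tau\bz,\tau\bz]=\fb_\eps[\bz,\bz]$, whence
\begin{equation}\label{ww}
\fb_\eps[\bw,\bw]=2\re\fb_\eps[\bz,\bw].
\end{equation}
Now move $\eta$ to the second argument. With $\bv_l:=(D_l\eta)\bv$, the product rule gives
\[
\fb_\eps[\bz,\bw]=(B_{D,\eps}\bv,\eta\bw)+\sum_{l=1}^d(G_{0l}^\eps\bv_l,\bw)
-\sum_{l=1}^d\sum_{k=0}^d\bigl(G_{lk}^\eps D_k\bv,(D_l\eta)\bw\bigr)
+\sum_{j,l=1}^d(G_{jl}^\eps\bv_l,D_j\bw).
\]
The first three terms contain no derivatives of $\bw$. By \eqref{G} and \eqref{bounded}, they are
bounded by $C(\|B_{D,\eps}\bv\|+\|\bv\|_1)\|\bw\|$. In the last sum the coefficients are bounded,
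and we transfer the difference to $\bv_l$:
\[
|(G_{jl}^\eps\bv_l,D_j\bw)|=|(G_{jl}^\eps(I-\tau^{-1})\bv_l,D_j\bz)|\le C\eps\|\bv\|_1^2,
\]
again by \eqref{translation}. Combining these bounds with \eqref{coercive} and
\eqref{v1}--\eqref{ww}, we obtain $\|\bw\|_1^2\le C\eps\|\bv\|_1\|B_{D,\eps}\bv\|$.
\end{proof}

\subsection{The corrector near the boundary}
Fix a linear extension operator $P_\cO$ that is bounded from $H^\sigma(\cO)$ to $H^\sigma(\Rd)$ for
$\sigma=1,2$. We also need the cut-off function
\[
\theta_\eps(\bx):=\max\{0,\,1-\eps^{-1}\dist(\bx,\partial\cO)\}.
\]
It equals $1$ on $\partial\cO$ and vanishes outside $(\partial\cO)_\eps$, and
$|\bD\theta_\eps|\le\eps^{-1}$. Multiplication by $1-\theta_\eps$ maps $H^1(\cO)$ to $H^1_0(\cO)$.

\begin{lemma}\label{L.corrector}
Let $\bu\in H^2(\cO)$ and $\bxi:=\eps K_\eps P_\cO\bu$. Then
\[
\|\bxi\|\le C\eps\|\bu\|_1,\qquad
\|\theta_\eps\bxi\|_1\le C\bigl(\eps\|\bu\|_1\|\bu\|_2\bigr)^{1/2}+C\eps\|\bu\|_2 .
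\]
\end{lemma}

\begin{proof}
The first bound is \eqref{K}. For the second one we use the inequality
\begin{equation}\label{strip}
\|\bh\|^2_{L_2((\partial\cO)_r)}\le Cr\|\bh\|\,\|\bh\|_1,\qquad\bh\in H^1(\Rd),\quad r>0 .
\end{equation}
It needs checking only for small $r$. In that case $(\partial\cO)_r$ is covered by a fixed number of
layers $|x_d-\phi(\bx')|<Cr$, each in its own Cartesian coordinates. Integrating the inequality
$|\bh(\bx)|^2\le2\int_{\mathbb{R}}|\bh(\bx',y)|\,|D_d\bh(\bx',y)|\,dy$ over each layer, we get
\eqref{strip}.

Let $r=(1+r_1)\eps$. By \eqref{K}, \eqref{DK}, and Lemma~\ref{L.Steklov}($1^\circ$) with
$E=(\partial\cO)_\eps$,
\[
\|\theta_\eps\bxi\|_1\le C\bigl(\eps^{-1}\|\bxi\|_{L_2(E)}+\|\bD\bxi\|_{L_2(E)}\bigr)
\le C\sum_{k=0}^d\|D_kP_\cO\bu\|_{L_2((\partial\cO)_r)}+C\eps\|\bu\|_2 .
\]
Now apply \eqref{strip} to $\bh=D_kP_\cO\bu$.
\end{proof}

\subsection{Comparison of the forms}
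We can now prove \eqref{0.key}, together with its counterpart for the weight.

\begin{theorem}\label{T.forms}
For $\bu\in\Dom B_D^0$ and $\bv\in\Dom B_{D,\eps}$,
\begin{equation}\label{key}
\bigl|\fb_\eps[\bu,\bv]-\fb^0[\bu,\bv]\bigr|
\le C\eps\bigl(\|B_D^0\bu\|\,\|\bv\|_1+\|\bu\|_1\|B_{D,\eps}\bv\|\bigr).
\end{equation}
For $\bu,\bv\in H^1_0(\cO)$,
\begin{equation}\label{weight}
\bigl|\bigl((Q_0^\eps-\overline{Q_0})\bu,\bv\bigr)\bigr|
\le C\eps\bigl(\|\bu\|_1\|\bv\|+\|\bu\|\,\|\bv\|_1\bigr).
\end{equation}
\end{theorem}

\begin{proof}
Take $\bv^\circ$ and $\bxi$ from Lemmas~\ref{L.shift} and~\ref{L.corrector}.
The restriction of $(1-\theta_\eps)\bxi$ to $\cO$ lies in $H^1_0(\cO)$, and the supports of
$\theta_\eps\bxi$ and $\bv^\circ$ are disjoint. Therefore,
\[
\fb_\eps[\bu,\bv]-\fb^0[\bu,\bv]
=\bigl(\fb_\eps[\bu+\bxi,\bv]-\fb^0[\bu,\bv]\bigr)
-\bigl((1-\theta_\eps)\bxi,B_{D,\eps}\bv\bigr)_{L_2(\cO)}
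-\fb_\eps[\theta_\eps\bxi,\bv-\bv^\circ].
\]
The first term is bounded by $C\eps\|\bu\|_2\|\bv\|_1$, by Proposition~\ref{P.discrepancy} applied
to $P_\cO\bu$. The second is bounded by $C\eps\|\bu\|_1\|B_{D,\eps}\bv\|$.
By \eqref{bounded} and the two lemmas, the third is bounded by
\[
C\eps\bigl(\|\bu\|_2\|\bv\|_1\bigr)^{1/2}\bigl(\|\bu\|_1\|B_{D,\eps}\bv\|\bigr)^{1/2}
+C\eps\|\bu\|_2\|\bv\|_1 .
\]
In view of \eqref{H2}, this proves \eqref{key}.

To prove \eqref{weight}, extend $\bu$ and $\bv$ by zero and write $\bu=(\bu-S_\eps\bu)+S_\eps\bu$.
Apply \eqref{S-I} to the first summand, and Lemma~\ref{L.Steklov}($2^\circ$) with
$\Phi=Q_0-\overline{Q_0}$ to the second.
\end{proof}

\section{The parabolic problem. Main results}\label{S3}

In this section the hypotheses of Subsection~\ref{ss.operator} are in force, $\cO$ is a bounded
$C^{1,1}$ domain, and $0<\eps\le1$.

\subsection{The properties of the operator exponential}
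Let $f$ be a periodic $(n\times n)$-matrix-valued function with $ff^*=Q_0^{-1}$, and let
$f_0:=(\overline{Q_0})^{-1/2}$. By \eqref{coercive}, \eqref{coercive0}, and the Friedrichs
inequality, the selfadjoint operators $\widetilde B_{D,\eps}:=(f^\eps)^*B_{D,\eps}f^\eps$ and
$\widetilde B_D^0:=f_0B_D^0f_0$ are bounded below by
\[
c_\flat:=c_*\|Q_0\|_{L_\infty}^{-1}(\diam\cO)^{-2}.
\]
The solutions of \eqref{0.problem} and \eqref{0.effective} are
\[
\bu_\eps(t)=f^\eps e^{-\widetilde B_{D,\eps}t}(f^\eps)^*\bphi,\qquad
\bu_0(t)=f_0e^{-\widetilde B_D^0t}f_0\bphi .
\]

Let $h$ be a continuous function on $[c_\flat,\infty)$ for which the numbers
$M_j:=\sup_{x\ge c_\flat}x^{j/2}|h(x)|$, $j=0,1,2$, are finite.
Put $\bw=h(\widetilde B_{D,\eps})(f^\eps)^*\bphi$ and $\bv=f^\eps\bw$.
The norms $\|\bv\|$, $\|\bv\|_1$, $\|B_{D,\eps}\bv\|$ are equivalent to
$\|\widetilde B_{D,\eps}^{j/2}\bw\|$ with $j=0,1,2$, respectively. By the spectral theorem,
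\begin{equation}\label{spectral}
\|\bv\|\le CM_0\|\bphi\|,\qquad\|\bv\|_1\le CM_1\|\bphi\|,\qquad
\|B_{D,\eps}\bv\|\le CM_2\|\bphi\| .
\end{equation}
The same is true for the effective operator. Taking $h(x)=e^{-xt}$ and recalling \eqref{H2}, we
obtain for $t>0$
\begin{equation}\label{apriori}
\begin{aligned}
\|\bu_\eps\|+t^{1/2}\|\bu_\eps\|_1+t\|B_{D,\eps}\bu_\eps\|&\le Ce^{-c_\flat t/2}\|\bphi\|,\\
\|\bu_0\|+t^{1/2}\|\bu_0\|_1+t\|B_D^0\bu_0\|+t\|\bu_0\|_2&\le Ce^{-c_\flat t/2}\|\bphi\| .
\end{aligned}
\end{equation}
In the proofs below we assume that $\|\bphi\|=1$, and we abbreviate
\[
\beta:=\eps t^{-1/2}e^{-c_\flat t/2}.
\]

\subsection{Approximation of the solution in $L_2(\cO;\mathbb{C}^n)$}

\begin{theorem}\label{T.L2}
For $0<\eps\le1$ and $t\ge0$,
\[
\bigl\|f^\eps e^{-\widetilde B_{D,\eps}t}(f^\eps)^*-f_0e^{-\widetilde B_D^0t}f_0
\bigr\|_{L_2(\cO)\to L_2(\cO)}\le C\eps(t+\eps^2)^{-1/2}e^{-c_\flat t/2},
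\]
where $C$ depends only on the data \eqref{data}. Equivalently, \eqref{0.L2} holds.
\end{theorem}

\begin{proof}
Let $\gamma$ be the contour $\zeta=c_\flat/2+re^{\pm i\pi/4}$, $r\ge0$, oriented positively around
$[c_\flat,\infty)$. For $\zeta\in\gamma$ and $x\ge c_\flat$,
\[
|x-\zeta|\ge(x-c_\flat/2+r)\sin(\pi/8)\ge(x+|\zeta|)/8 .
\]
Hence $M_j\le8|\zeta|^{j/2-1}$ for $h(x)=(x-\zeta)^{-1}$. Put
\begin{align*}
R_\eps(\zeta)&:=(B_{D,\eps}-\zeta Q_0^\eps)^{-1}
=f^\eps(\widetilde B_{D,\eps}-\zeta I)^{-1}(f^\eps)^*,\\
R_0(\zeta)&:=(B_D^0-\zeta\overline{Q_0})^{-1}=f_0(\widetilde B_D^0-\zeta I)^{-1}f_0 .
\end{align*}
Let $\|\bpsi\|=1$, $\bu=R_0(\zeta)\bphi$, and $\bv=R_\eps(\zeta^*)\bpsi$. Then
\[
\bigl((R_\eps(\zeta)-R_0(\zeta))\bphi,\bpsi\bigr)=(\bphi,\bv)-(\bu,\bpsi)
=\fb^0[\bu,\bv]-\fb_\eps[\bu,\bv]+\zeta\bigl((Q_0^\eps-\overline{Q_0})\bu,\bv\bigr).
\]
By \eqref{spectral},
\[
\|\bu\|+\|\bv\|\le C|\zeta|^{-1},\qquad\|\bu\|_1+\|\bv\|_1\le C|\zeta|^{-1/2},\qquad
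\|B_D^0\bu\|+\|B_{D,\eps}\bv\|\le C .
\]
So Theorem~\ref{T.forms} gives
\begin{equation}\label{resolvent}
\|R_\eps(\zeta)-R_0(\zeta)\|_{L_2(\cO)\to L_2(\cO)}\le C\eps|\zeta|^{-1/2},\qquad\zeta\in\gamma .
\end{equation}
Cauchy's formula and the spectral theorem show that
\begin{equation}\label{contour}
\bu_\eps(t)-\bu_0(t)=-\frac1{2\pi i}\int_\gamma e^{-\zeta t}
\bigl(R_\eps(\zeta)-R_0(\zeta)\bigr)\bphi\,d\zeta,\qquad t>0 .
\end{equation}
Since $|\zeta|\ge r$, we conclude that
\begin{equation}\label{L2}
\|\bu_\eps(t)-\bu_0(t)\|\le C\eps e^{-c_\flat t/2}\int_0^\infty e^{-rt/\sqrt2}\,r^{-1/2}\,dr
\le C\beta,\qquad t>0 .
\end{equation}
This proves the theorem for $t\ge\eps^2$. For $0\le t<\eps^2$ we have
$\eps(t+\eps^2)^{-1/2}\ge2^{-1/2}$, and the bound $\|\bu_\eps\|+\|\bu_0\|\le Ce^{-c_\flat t}$
suffices.
\end{proof}

\subsection{Approximation of the solution in $H^1(\cO;\mathbb{C}^n)$}
Let $\widetilde\bu_0:=P_\cO\bu_0$. As in \cite{MSu18}, the solution and the flux
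$\mathbf{p}_\eps:=g^\eps b(\bD)\bu_\eps$ are approximated in $\cO$ by
\begin{align*}
\bv_\eps&:=\bu_0+\eps\Lambda^\eps S_\eps b(\bD)\widetilde\bu_0
+\eps\widetilde\Lambda^\eps S_\eps\widetilde\bu_0,\\
\mathbf{q}_\eps&:=\widetilde g^{\,\eps}S_\eps b(\bD)\widetilde\bu_0
+g^\eps(b(\bD)\widetilde\Lambda)^\eps S_\eps\widetilde\bu_0 .
\end{align*}
In operator terms, $\bv_\eps(t)=\bu_0(t)+\eps\mathcal{K}_D(t;\eps)\bphi$, where the corrector
$\mathcal{K}_D(t;\eps)$ is $K_\eps P_\cO f_0e^{-\widetilde B_D^0t}f_0$ followed by restriction
to $\cO$.

\begin{theorem}\label{T.H1}
For $0<\eps\le1$, $t>0$, and $\bphi\in L_2(\cO;\mathbb{C}^n)$,
\begin{align}
\|\bu_\eps(t)-\bv_\eps(t)\|_{H^1(\cO)}
&\le C(\eps^{1/2}t^{-3/4}+\eps t^{-1})e^{-c_\flat t/2}\|\bphi\|,\label{H1}\\
\|\mathbf{p}_\eps(t)-\mathbf{q}_\eps(t)\|_{L_2(\cO)}
&\le C\eps^{1/2}t^{-3/4}e^{-c_\flat t/2}\|\bphi\|,\label{flux}
\end{align}
where $C$ depends only on the data \eqref{data}.
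\end{theorem}

\begin{proof}
Fix $t>0$ and let $\sigma:=(\eps^{1/2}t^{-3/4}+\eps t^{-1})e^{-c_\flat t/2}$.
Consider the following functions in $\cO$:
\[
\bxi:=\eps K_\eps\widetilde\bu_0,\qquad\bz:=\bu_\eps-\bv_\eps=\bu_\eps-\bu_0-\bxi,\qquad
\bw:=\bz+\theta_\eps\bxi\in H^1_0(\cO).
\]
By \eqref{L2}, Lemma~\ref{L.corrector}, and \eqref{apriori},
\begin{equation}\label{small}
\|\bz\|+\|\bw\|\le C\beta,\qquad\|\theta_\eps\bxi\|_1\le C\sigma .
\end{equation}
By Proposition~\ref{P.discrepancy} and \eqref{apriori},
\begin{equation}\label{error}
\bigl|\fb_\eps[\bz,\bv]-(B_{D,\eps}\bu_\eps-B_D^0\bu_0,\bv)\bigr|
\le C\beta t^{-1/2}\|\bv\|_1,\qquad\bv\in H^1_0(\cO).
\end{equation}
Take $\bv=\bw$. Since $\bw$ is already known to be small in $L_2$, we need no cancellation between
$B_{D,\eps}\bu_\eps$ and $B_D^0\bu_0$, and we bound each of them by \eqref{apriori}:
\[
\fb_\eps[\bw,\bw]=\fb_\eps[\bz,\bw]+\fb_\eps[\theta_\eps\bxi,\bw]
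\le Ct^{-1}e^{-c_\flat t/2}\beta+C\sigma\|\bw\|_1\le C\sigma^2+C\sigma\|\bw\|_1 .
\]
By \eqref{coercive}, $\|\bw\|_1\le C\sigma$. Hence $\|\bz\|_1\le C\sigma$, which is \eqref{H1}.

Next, \eqref{DK} shows that
\[
g^\eps b(\bD)\bv_\eps-\mathbf{q}_\eps
=g^\eps(I-S_\eps)b(\bD)\widetilde\bu_0+\eps\sum_{l=1}^dg^\eps b_lK_\eps D_l\widetilde\bu_0 .
\]
By \eqref{S-I}, \eqref{K}, and \eqref{apriori}, it follows that
\begin{equation}\label{flux2}
\|\mathbf{p}_\eps-\mathbf{q}_\eps-g^\eps b(\bD)\bz\|_{L_2(\cO)}
\le C\eps\|\bu_0\|_2\le C\eps t^{-1}e^{-c_\flat t/2}.
\end{equation}
If $t\ge\eps^2$, then $\eps t^{-1}\le\eps^{1/2}t^{-3/4}$, and \eqref{flux} follows from \eqref{H1}
and \eqref{flux2}. If $t<\eps^2$, then $t^{-1/2}\le\eps^{1/2}t^{-3/4}$. In this case
Lemma~\ref{L.Steklov}($1^\circ$) and \eqref{apriori} give
\[
\|\mathbf{p}_\eps\|+\|\mathbf{q}_\eps\|\le C(\|\bu_\eps\|_1+\|\bu_0\|_1)
\le Ct^{-1/2}e^{-c_\flat t/2},
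\]
and \eqref{flux} follows again.
\end{proof}

\subsection{Estimates in a strictly interior subdomain}
The main theorems are now proved. The interior estimates of \cite{MSu18} follow from \eqref{error}
by the usual Caccioppoli argument.

\begin{theorem}\label{T.interior}
Let $\cO'$ be a subdomain of $\cO$ with $\delta:=\min\{1,\dist(\cO',\partial\cO)\}>0$.
For $0<\eps\le1$ and $t>0$,
\[
\|\bu_\eps(t)-\bv_\eps(t)\|_{H^1(\cO')}+\|\mathbf{p}_\eps(t)-\mathbf{q}_\eps(t)\|_{L_2(\cO')}
\le C\eps(t^{-1/2}\delta^{-1}+t^{-1})e^{-c_\flat t/2}\|\bphi\|,
\]
where $C$ depends only on the data \eqref{data}.
\end{theorem}

\begin{proof}
Put $\mu:=\delta^{-1}+t^{-1/2}$, so that the required bound is $C\mu\beta$.
Differentiating \eqref{contour} and using \eqref{resolvent}, we get
\[
\|\partial_t(\bu_\eps-\bu_0)\|\le C\beta(t^{-1}+t^{-1/2})\le C\mu^2\beta .
\]
The analog of \eqref{spectral} for $B_D^0$, with $h(x)=xe^{-xt}$, gives
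$\eps\|\partial_t\bu_0\|\le C\mu\beta$ and $\eps\|\partial_t\bu_0\|_1\le C\mu^2\beta$. Since
\[
B_{D,\eps}\bu_\eps-B_D^0\bu_0
=-Q_0^\eps\,\partial_t(\bu_\eps-\bu_0)-(Q_0^\eps-\overline{Q_0})\,\partial_t\bu_0,
\]
relations \eqref{weight} and \eqref{error} show that $\bz=\bu_\eps-\bv_\eps$ satisfies
\[
|\fb_\eps[\bz,\bv]|\le C\mu\beta\bigl(\|\bv\|_1+\mu\|\bv\|\bigr),\qquad\bv\in H^1_0(\cO).
\]
Let $\chi(\bx):=\min\{1,\delta^{-1}\dist(\bx,\partial\cO)\}$, and take $\bv=\chi^2\bz$.
By \eqref{small}, $\|\bv\|_1+\mu\|\bv\|\le C(\|\chi\bz\|_1+\mu\beta)$. The product rule now gives
\[
\fb_\eps[\chi\bz,\chi\bz]=\re\fb_\eps[\bz,\chi^2\bz]
+\sum_{j,k=1}^d\bigl(G_{jk}^\eps(D_k\chi)\bz,(D_j\chi)\bz\bigr)
\le C\mu\beta\|\chi\bz\|_1+C\mu^2\beta^2 .
\]
By \eqref{coercive}, $\|\chi\bz\|_1\le C\mu\beta$. As $\chi=1$ in $\cO'$, this is the bound for the
solution. The bound for the flux then follows from \eqref{flux2}.
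\end{proof}

\begin{thebibliography}{MSu18}

\bibitem[BSu]{BSu} M.~Sh.~Birman and T.~A.~Suslina,
\emph{Second order periodic differential operators. Threshold properties and homogenization},
Algebra i Analiz \textbf{15} (2003), no.~5, 1--108.

\bibitem[GeSh]{GeSh} J.~Geng and Z.~Shen,
\emph{Convergence rates in parabolic homogenization with time-dependent periodic coefficients},
arXiv:1604.06735.

\bibitem[Gr]{Gr} G.~Griso,
\emph{Interior error estimate for periodic homogenization},
Anal. Appl. \textbf{4} (2006), 61--79.

\bibitem[KeLiS]{KeLiS} C.~E.~Kenig, F.~Lin, and Z.~Shen,
\emph{Convergence rates in $L^2$ for elliptic homogenization problems},
Arch. Ration. Mech. Anal. \textbf{203} (2012), 1009--1036.

\bibitem[KeS1]{KeS1} C.~E.~Kenig and Z.~Shen,
\emph{Homogenization of elliptic boundary value problems in Lipschitz domains},
Math. Ann. \textbf{350} (2011), 867--917.

\bibitem[KeS2]{KeS2} C.~E.~Kenig and Z.~Shen,
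\emph{Layer potential methods for elliptic homogenization problems},
Comm. Pure Appl. Math. \textbf{64} (2011), 1--44; arXiv:0910.4169.

\bibitem[McL]{McL} W.~McLean,
\emph{Strongly elliptic systems and boundary integral equations},
Cambridge Univ. Press, Cambridge, 2000.

\bibitem[M]{M} Yu.~M.~Meshkova,
\emph{Note on quantitative homogenization results for parabolic systems in $\mathbb{R}^d$},
arXiv:1912.12547.

\bibitem[MSu15]{MSu15} Yu.~M.~Meshkova and T.~A.~Suslina,
\emph{Two-parametric error estimates in homogenization of second order elliptic systems in
$\mathbb{R}^d$ including lower order terms}, arXiv:1509.01850.

\bibitem[MSu16]{MSu16} Yu.~M.~Meshkova and T.~A.~Suslina,
\emph{Homogenization of initial boundary value problems for parabolic systems with periodic
coefficients}, Appl. Anal. \textbf{95} (2016), 1736--1775.

\bibitem[MSu17]{MSu17} Yu.~M.~Meshkova and T.~A.~Suslina,
\emph{Homogenization of the Dirichlet problem for elliptic systems: Two-parametric error estimates},
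arXiv:1702.00550.

\bibitem[MSu18]{MSu18} Yu.~M.~Meshkova and T.~A.~Suslina,
\emph{Homogenization of the first initial boundary-value problem for parabolic systems: operator
error estimates}, arXiv:1801.05035.

\bibitem[Pas]{Pas} S.~E.~Pastukhova,
\emph{On resolvent approximations of elliptic differential operators with periodic coefficients},
arXiv:2001.01701.

\bibitem[Sa]{Sa} G.~Savar\'e,
\emph{Regularity results for elliptic equations in Lipschitz domains},
J. Funct. Anal. \textbf{152} (1998), 176--201.

\bibitem[Se1]{Se1} N.~N.~Senik,
\emph{Homogenization for locally periodic elliptic problems on a domain}, arXiv:2006.05856.

\bibitem[Se2]{Se2} N.~N.~Senik,
\emph{Homogenization for piecewise locally periodic problems on a domain}, arXiv:2611.38763.

\bibitem[Sh]{Sh} Z.~Shen,
\emph{Boundary estimates in elliptic homogenization}, arXiv:1505.00694.

\bibitem[Su10]{Su10} T.~A.~Suslina,
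\emph{Homogenization in the Sobolev class $H^1(\mathbb{R}^d)$ for second order periodic elliptic
operators with the inclusion of first order terms},
Algebra i Analiz \textbf{22} (2010), no.~1, 108--222.

\bibitem[Su13]{Su13} T.~A.~Suslina,
\emph{Homogenization of the Dirichlet problem for elliptic systems: $L_2$-operator error estimates},
Mathematika \textbf{59} (2013), 463--476.

\bibitem[Su15]{Su15} T.~A.~Suslina,
\emph{Homogenization of elliptic problems: error estimates in dependence of the spectral parameter},
arXiv:1406.7530.

\bibitem[W1]{W1} W.~Wang,
\emph{Uniform estimates of resolvents in homogenization theory of elliptic systems},
arXiv:2211.14614.

\bibitem[W2]{W2} W.~Wang,
\emph{Sharp convergence rates for parabolic Green's functions in time-independent periodic
homogenization}, arXiv:2606.12101.

\bibitem[ZhPas]{ZhPas} V.~V.~Zhikov and S.~E.~Pastukhova,
\emph{On operator estimates for some problems in homogenization theory},
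Russ. J. Math. Phys. \textbf{12} (2005), 515--524.

\end{thebibliography}

\end{document}
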